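\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Tree}{\mathsf{T}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\uh}{\underline{h}}
\newcommand{\bnu}{\bar{\nu}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\atanh}{atanh}

\begin{document}

\title{A short proof of the weak limit theorem\\ for Ising models on locally tree-like graphs}
\author{Claude}
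\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montanari, Mossel and Sly proved that the zero-field Ising measure on locally tree-like $k$-regular graphs converges locally to the even mixture of the plus and minus measures on the tree. They also proved that, on expanders, conditioning on positive magnetization selects the plus measure. We give a short, self-contained proof of both statements. The probability that an edge is unsatisfied is asymptotically at least its value in the plus measure, and a comparison of areas over all temperatures forces equality. The conditional statement is then deduced directly from the unconditional one. The proof needs no external field, no correlation inequality and no theory of infinite-volume Gibbs measures.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph. The \emph{ferromagnetic Ising model} on $G$, at inverse temperature $\beta>0$ and in zero field, gives a configuration $\ux\in\{+1,-1\}^V$ the probability
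\begin{equation}\label{eq:Ising}
\mu(\ux)=\frac{1}{Z(\beta)}\exp\Big\{\beta\sum_{(i,j)\in E}x_ix_j\Big\}\,.
\end{equation}
At low temperature one expects $\mu$ to split into two phases that are exchanged by the spin flip, and one would like to describe them near a typical vertex.

Let $\mu_n$ be the measure \eqref{eq:Ising} on a $k$-regular graph $G_n$ with $n$ vertices, and suppose that $G_n$ converges locally to the $k$-regular tree. When $(k-1)\tanh\beta>1$ the tree carries uncountably many extremal Gibbs measures \cite{Geo}. Montanari, Mossel and Sly \cite{MMS} showed that the limit involves only two of them, the measures $\nu_+$ and $\nu_-$ with plus and minus boundary conditions:
\begin{equation}\label{eq:Result1}
\mu_n\;\longrightarrow\;\tfrac12\,\nu_++\tfrac12\,\nu_-\,.
\end{equation}
If the graphs are expanders, they also showed that
\begin{equation}\label{eq:Result2}
\mu_n\Big(\,\cdot\,\Big|\sum_i x_i>0\Big)\;\longrightarrow\;\nu_+\,.
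\end{equation}
Their proof starts from the formula of Dembo and Montanari \cite{DM} for the limiting free energy, which is obtained by adding a positive field and using correlation inequalities. The extensions to irregular trees \cite{BD} and to Potts models \cite{BDS} also start from the free energy. Shriver \cite{Shr} gave an entropy argument for a version of \eqref{eq:Result1}, but it applies to random graphs and not to an arbitrary sequence.

In this paper we prove \eqref{eq:Result1} and \eqref{eq:Result2} from first principles. Let $p_n(\beta)$ be the probability that the two spins of a random edge of $G_n$ differ, and let $p(\beta)$ be the corresponding probability under $\nu_+$. The proof rests on two elementary facts:
\begin{equation}\label{eq:TwoFacts}
\liminf_{n\to\infty}p_n(\beta)\ge p(\beta)\,,\qquad
\int_0^\infty p_n(\beta)\,\de\beta\;\le\;\frac{\log 2}{k}\;=\;\int_0^\infty p(\beta)\,\de\beta\,.
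\end{equation}
The first comes from the tree recursion. The inequality in the second says only that there are $2^n$ configurations and at least one ground state. Together they force $p_n\to p$, and the case of equality in the first gives \eqref{eq:Result1}.

\section{Definitions and main results}

\subsection{Locally tree-like graphs}

Throughout, $k\ge3$ and $G_n=(V_n,E_n)$ is a $k$-regular graph with $V_n=\{1,\dots,n\}$. We write $I$ for a uniformly random vertex of $G_n$ and $J$ for a uniformly random neighbor of $I$. The ball $\Ball_i(t)$ is the subgraph induced by the vertices within distance $t$ of $i$. The infinite $k$-regular tree is $\Tree_k$, its root is $o$, the ball of radius $t$ about $o$ is $\Tree_k(t)$, and $L_t$ is the set of vertices at distance exactly $t$ from $o$.

\begin{definition}
A vertex $i$ is \emph{$t$-good} if there is an isomorphism from $\Ball_i(t)$ to $\Tree_k(t)$ taking $i$ to $o$. In that case we use one to identify the two balls. The sequence $\{G_n\}$ \emph{converges locally} to $\Tree_k$ if $\prob(I\text{ is $t$-good})\to1$ for every $t$.
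\end{definition}

For $S\subseteq V_n$, let $\partial S$ be the set of edges between $S$ and its complement.

\begin{definition}
The graph $G_n$ is a \emph{$(1/2,\lambda)$ edge expander} if $|\partial S|\ge\lambda|S|$ whenever $|S|\le n/2$.
\end{definition}

\subsection{Local weak convergence}

We write $\mu(g)$ for the expectation of $g$ under $\mu$. Let $\mu_n$ be the measure \eqref{eq:Ising} on $G_n$, and put
\[
M=\frac1n\sum_{i\in V_n}x_i\,,\qquad \mu_{n,+}=\mu_n(\,\cdot\mid M>0)\,.
\]
The measure $\nu_+$ is the weak limit, as $t\to\infty$, of the Ising measure on $\Tree_k(t)$ with all spins in $L_t$ set to $+1$. Its image under the spin flip is $\nu_-$, and $\bnu=\frac12(\nu_++\nu_-)$. For a measure $\nu$ on $\{+1,-1\}^{\Tree_k}$, we denote by $\nu^r$ its marginal on $\Tree_k(r)$.

\begin{definition}
Let $\zeta_n$ be a probability measure on $\{+1,-1\}^{V_n}$, and let $\nu$ be $\nu_+$ or $\bnu$. If $i$ is $r$-good, let $D_i^r(\zeta_n,\nu)$ be the total variation distance between $\nu^r$ and the law of $\ux_{\Ball_i(r)}$ under $\zeta_n$. Otherwise let $D_i^r(\zeta_n,\nu)=1$. We say that $\zeta_n$ \emph{converges locally in probability} to $\nu$ if $\E\,D_I^r(\zeta_n,\nu)\to0$ for every $r\ge1$.
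\end{definition}

By symmetry of $\nu^r$, the choice of isomorphism does not matter. Since $0\le D_i^r\le1$, this is the strongest of the three modes of convergence in \cite[Definition 2.3]{MMS}. We will prove the following result, which is \cite[Theorem 2.4]{MMS}.

\begin{thm}\label{thm:Main}
Suppose that the $k$-regular graphs $G_n$ converge locally to $\Tree_k$, and that $(k-1)\tanh\beta>1$.
\begin{enumerate}
\item[I.] The measures $\mu_n$ converge locally in probability to $\frac12(\nu_++\nu_-)$.
\item[II.] If the $G_n$ are $(1/2,\lambda)$ edge expanders for some $\lambda>0$, then the measures $\mu_{n,+}$ converge locally in probability to $\nu_+$.
\end{enumerate}
\end{thm}

The concentration of spatial averages, \cite[Theorem 2.5]{MMS}, follows with little extra work in Section \ref{sec:Consequence}.

\begin{thm}\label{thm:Consequence}
Under the assumptions of part II, fix $\ell$ and let $g_{i,n}$ be a function of $\ux_{\Ball_i(\ell)}$ with values in $[-1,1]$. Then $\frac1n\sum_i\big(g_{i,n}-\mu_{n,+}(g_{i,n})\big)\to0$ in $\mu_{n,+}$-probability.
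\end{thm}

\subsection{Examples and remarks}

Random $k$-regular graphs satisfy both hypotheses on the graphs with high probability. Part II can fail without expansion, for instance on disjoint unions \cite[Section 2.3]{MMS}.

Two ideas are retained from \cite{MMS}. One is that $\nu_\pm$ are singled out by the probability of agreement along an edge. The other is that expansion forces local averages of the spins to share a sign. Averages along random walks are used for the latter purpose in \cite{BD}.

Integrating one-sided bounds on the derivative of the free energy, starting from extreme values of the parameters, is the interpolation method of Dembo, Montanari and Sun \cite{DMS}. The work closest to our Proposition \ref{prop:Energy} is that of M\'esz\'aros \cite{Mes}, on the free energy of a class of factor models. He optimizes the energy over a cube of boundary fields, as we do in Lemma \ref{lem:Fields}(b), integrates from $\beta=0$, and takes the matching bound from an inequality of Ruozzi \cite{Ruo}. Here the matching bound comes for free by integrating up to $\beta=\infty$. Turning a pointwise inequality into an equality by comparing areas is familiar from the area theorem of coding theory \cite{MMU}. We have not found this argument, or the direct deduction of part II from part I, in earlier treatments of Theorem \ref{thm:Main}.

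\subsection{Proof strategy}

The proof has three steps, each replacing a longer part of the original argument.
\begin{enumerate}
\item The law of the spins in a good ball is a mixture of tree measures, with boundary fields that lie asymptotically in a finite-dimensional cube. On this cube the disagreement probability is smallest exactly at two opposite corners. This replaces limits in spaces of Gibbs measures, extremal decomposition and backward martingales.
\item The area comparison \eqref{eq:TwoFacts} shows that the minimum is attained in the limit. Part I then follows by symmetry. This replaces the theorem of \cite{DM}.
\item On an expander, part I implies that $M$ is close to the average spin near a typical vertex. So $\{M>0\}$ is almost a local event, and part II follows by conditioning in part I. We therefore need neither an anti-concentration estimate for $M$, nor the Gibbs property of limits of $\mu_{n,+}$, nor the extremality of $\nu_+$.
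\end{enumerate}

\section{Proof of the main theorem}

The three lemmas of this section are computations on the tree. They are proved in Section \ref{sec:Lemmas}.

\subsection{Boundary fields}

For $\beta>0$ let $f(y)=\atanh(\tanh\beta\,\tanh y)$. This function is odd and strictly increasing, and $|f|<\beta$. Hence the sequence
\[
h_1=(k-1)\beta\,,\qquad h_{t+1}=(k-1)f(h_t)
\]
decreases to the largest solution $h=h(\beta)\ge0$ of $h=(k-1)f(h)$. Define
\begin{equation}\label{eq:pDef}
p(\beta)=\frac{1}{1+e^{2\beta}\cosh 2h}\,.
\end{equation}
For $r\ge1$ and a vector of fields $\uy\in\reals^{L_r}$, let $\nu_{\uy}$ be the probability measure on $\{+1,-1\}^{\Tree_k(r)}$ given by
\[
\nu_{\uy}(\ux)\;\propto\;\exp\Big\{\beta\sum_{(u,v)\in E(\Tree_k(r))}x_ux_v+\sum_{v\in L_r}y_vx_v\Big\}\,,
\]
and put
\[
\psi(\uy)=\frac1k\sum_{v\in L_1}\nu_{\uy}(x_o\ne x_v)\,.
\]
We write $\uh$ for the vector $(h,\dots,h)\in\reals^{L_r}$.

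\begin{lemma}\label{lem:Fields}
Let $\beta>0$ and $1\le r<t$.
\begin{enumerate}
\item[(a)] If $i$ is $t$-good, the law of $\ux_{\Ball_i(r)}$ under $\mu_n$ is a mixture of measures $\nu_{\uy}$ with $\|\uy\|_\infty\le h_{t-r}$. Also $\nu_\pm^r=\nu_{\pm\uh}$.
\item[(b)] If $\|\uy\|_\infty\le h$, then $\psi(\uy)\ge p(\beta)$, with equality if and only if $\uy=\pm\uh$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:Area}
We have $h>0$ if and only if $(k-1)\tanh\beta>1$. The function $p$ is continuous, and $k\int_0^\infty p(\beta)\,\de\beta=\log2$.
\end{lemma}

\subsection{Convergence of $\mu_n$ to $\frac12(\nu_++\nu_-)$}

Let $p_n(\beta)=\E\,\mu_n(x_I\ne x_J)$. Fix $r\ge1$, and let $t_n>r$ tend to infinity so slowly that $I$ is $t_n$-good with probability tending to one. If $I$ is $t_n$-good, draw $\uY_n\in\reals^{L_r}$ from the mixing distribution of Lemma \ref{lem:Fields}(a) at $I$. Otherwise put $\uY_n=0$. Then
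\begin{equation}\label{eq:Yn}
\|\uY_n\|_\infty\le h+o(1)\,,\qquad p_n(\beta)=\E\,\psi(\uY_n)+o(1)\,.
\end{equation}

\begin{prop}\label{prop:Energy}
For every $\beta>0$ we have $p_n(\beta)\to p(\beta)$.
\end{prop}

\begin{proof}
Since $\psi$ is continuous, \eqref{eq:Yn} and Lemma \ref{lem:Fields}(b) give
\begin{equation}\label{eq:Liminf}
\liminf_{n\to\infty}p_n(\beta)\ge p(\beta)\qquad\text{for every }\beta>0\,.
\end{equation}
Let $N(\ux)$ count the edges whose spins differ, so that $\mu_n(\ux)=e^{-2\beta N(\ux)}/W_n(\beta)$ with $W_n(\beta)=\sum_{\ux}e^{-2\beta N(\ux)}$. As there are $kn/2$ edges,
\[
(\log W_n)'=-2\mu_n(N)=-kn\,p_n\,,\qquad (\log W_n)''=4\Var_{\mu_n}(N)\ge0\,.
\]
Thus $p_n$ is non-increasing. Moreover $W_n(0)=2^n$, and $W_n(\beta)\ge1$ because of the all-plus configuration. With Lemma \ref{lem:Area} this gives
\[
\int_0^\infty p_n\;\le\;\frac{\log2}{k}\;=\;\int_0^\infty p\,.
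\]
Therefore $\int_0^\infty|p_n-p|\le2\int_0^\infty(p-p_n)_+$, which tends to zero by \eqref{eq:Liminf} and dominated convergence. For $0<\delta<\beta$ it follows that
\[
p_n(\beta)\;\le\;\frac1\delta\int_{\beta-\delta}^\beta p_n\;\longrightarrow\;\frac1\delta\int_{\beta-\delta}^\beta p\,.
\]
Letting $\delta\to0$ and using the continuity of $p$, we get $\limsup_n p_n(\beta)\le p(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}, part I]
By \eqref{eq:Yn} and Proposition \ref{prop:Energy}, any subsequential limit in law $\uY$ of the bounded vectors $\uY_n$ satisfies $\|\uY\|_\infty\le h$ and $\E\,\psi(\uY)=p(\beta)$. By Lemma \ref{lem:Fields}(b), $\uY\in\{\uh,-\uh\}$ almost surely. The function
\[
\Delta(\uy)=\dTV\big(\tfrac12\nu_{\uy}+\tfrac12\nu_{-\uy}\,,\;\bnu^r\big)
\]
is continuous and vanishes at $\pm\uh$, so $\E\,\Delta(\uY_n)\to0$.

The spin flip preserves $\mu_n$ and maps $\nu_{\uy}$ to $\nu_{-\uy}$. Hence, for $t_n$-good $i$, the law of $\ux_{\Ball_i(r)}$ equals $\E\big[\frac12\nu_{\uY_n}+\frac12\nu_{-\uY_n}\,\big|\,I=i\big]$. By convexity of the total variation distance,
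\[
\E\,D_I^r(\mu_n,\bnu)\le\E\,\Delta(\uY_n)+o(1)\longrightarrow0\,.\qedhere
\]
\end{proof}

\subsection{Convergence of $\mu_{n,+}$ to $\nu_+$}

Let $s\ge1$. For a function $g$ on the vertices of $G_n$ or of $\Tree_k$, let $(A_sg)_i$ be the average of $g$ over the endpoints of the $k(k-1)^{s-1}$ non-backtracking walks of length $s$ from $i$. Reversing the walks shows that on $G_n$
\begin{equation}\label{eq:Average}
\sum_{i\in V_n}(A_sg)_i=\sum_{i\in V_n}g_i\,.
\end{equation}
Put $a_i=(A_s\ux)_i$. Then $a_i$ depends only on $\ux_{\Ball_i(s)}$, and $M=\frac1n\sum_ia_i$. On the tree, $a_o$ is the average spin in $L_s$.

\begin{lemma}\label{lem:LLN}
Let $(k-1)\tanh\beta>1$. The measure $\nu_+$ is invariant under all automorphisms of $\Tree_k$, its mean spin $\rho=\nu_+(x_o)$ is positive, and $\ve_s:=\nu_+(|a_o-\rho|)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:Main}, part II]
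Let $\ux$ have law $\mu_n$, independently of $(I,J)$. The quantities $|a_I-a_J|$ and $\big||a_I|-\rho\big|$ are bounded, depend only on the spins in $\Ball_I(s+1)$, and are invariant under the spin flip. By part I their expectations converge to those under $\nu_+$, so Lemma \ref{lem:LLN} gives
\begin{equation}\label{eq:Local}
\lim_{n\to\infty}\E|a_I-a_J|\le2\ve_s\,,\qquad\lim_{n\to\infty}\E\big||a_I|-\rho\big|\le\ve_s\,.
\end{equation}

Expansion gives $|S|(n-|S|)\le n|\partial S|/\lambda$ for every $S\subseteq V_n$. We apply this to the level sets $S_\tau=\{i:a_i>\tau\}$:
\begin{align*}
\frac1n\sum_i|a_i-M|&\le\frac1{n^2}\sum_{i,j\in V_n}|a_i-a_j|=\frac2{n^2}\int_\reals|S_\tau|\,(n-|S_\tau|)\,\de\tau\\
&\le\frac2{\lambda n}\int_\reals|\partial S_\tau|\,\de\tau=\frac2{\lambda n}\sum_{(i,j)\in E_n}|a_i-a_j|\,.
\end{align*}
Thus $\E|a_I-M|\le(k/\lambda)\,\E|a_I-a_J|$.

Let $C=\{M>0\}$ and $C_i=\{a_i>0\}$. On the symmetric difference $C\triangle C_i$ we have $|a_i|\le|a_i-M|$, and hence $\rho\le|a_i-M|+\big||a_i|-\rho\big|$. By Markov's inequality and \eqref{eq:Local},
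\begin{equation}\label{eq:SameSign}
\limsup_{n\to\infty}\prob(C\triangle C_I)\le\Big(\frac{2k}\lambda+1\Big)\frac{\ve_s}\rho\,.
\end{equation}
On the tree, Markov's inequality gives $\nu_+(a_o\le0)\le\ve_s/\rho$ and $\nu_-(a_o>0)\le\ve_s/\rho$. So for every event $F$,
\begin{equation}\label{eq:TreeSign}
\big|\bnu(F\cap\{a_o>0\})-\tfrac12\nu_+(F)\big|\le\ve_s/\rho\,.
\end{equation}

Now fix $r$. For $r$-good $i$ let
\[
\eta_i=\max_{F\subseteq\{+1,-1\}^{\Tree_k(r)}}\Big|\mu_n\big(\{\ux_{\Ball_i(r)}\in F\}\cap C\big)-\tfrac12\nu_+^r(F)\Big|\,,
\]
and let $\eta_i=1$ for all other $i$. Take $s\ge r$. Replacing $C$ by $C_i$, then $\mu_n$ by $\bnu$, and then using \eqref{eq:TreeSign}, we obtain
\[
\eta_i\le\mu_n(C\triangle C_i)+D_i^s(\mu_n,\bnu)+\ve_s/\rho\,.
\]
Average over $i$, let $n\to\infty$ using \eqref{eq:SameSign} and part I, and then let $s\to\infty$. Since $\eta_i$ does not depend on $s$, this shows that $\E\,\eta_I\to0$.

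Taking $F$ to be the whole space gives $|\mu_n(C)-\frac12|\le\eta_i$ for all $i$. Hence $\mu_n(C)\to\frac12$ and $D_i^r(\mu_{n,+},\nu_+)\le2\eta_i/\mu_n(C)$. Therefore $\E\,D_I^r(\mu_{n,+},\nu_+)\to0$.
\end{proof}

\section{Proofs of Lemmas}\label{sec:Lemmas}

We use one identity throughout. For $x=\pm1$,
\begin{equation}\label{eq:Leaf}
\sum_{x'=\pm1}e^{\beta xx'+yx'}=c(y)\,e^{f(y)x}\,,\qquad\text{because}\qquad e^{2f(y)}=\frac{\cosh(y+\beta)}{\cosh(y-\beta)}\,.
\end{equation}
In words, summing out a leaf that carries the field $y$ adds $f(y)$ to the field at its neighbor.

\subsection{Proof of Lemma \ref{lem:Fields}}

(a) Condition on the spins outside $\Ball_i(t-1)$. The spins inside then form an Ising model on $\Tree_k(t-1)$, in which each vertex of $L_{t-1}$ carries a field equal to $\beta$ times a sum of $k-1$ spins. These fields are at most $h_1$ in absolute value. By \eqref{eq:Leaf}, summing out one generation transforms the fields by the map
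\begin{equation}\label{eq:Recursion}
(y_1,\dots,y_{k-1})\longmapsto f(y_1)+\dots+f(y_{k-1})\,,
\end{equation}
which turns the bound $h_m$ into the bound $h_{m+1}$. We therefore reach $L_r$ with fields bounded by $h_{t-r}$. Averaging over the conditioning proves the first claim. If all spins in $L_t$ equal $+1$, the fields on $L_r$ all equal $h_{t-r}$. Letting $t\to\infty$ gives $\nu_+^r=\nu_{\uh}$, and the spin flip gives $\nu_-^r=\nu_{-\uh}$.

\medskip
(b) Fix $v\in L_1$ and sum out all spins except $x_o$ and $x_v$. Their joint law is proportional to $\exp\{\beta x_ox_v+y'x_o+y''x_v\}$. Here $y'$ and $y''$ are obtained by iterating \eqref{eq:Recursion}, starting from the coordinates of $\uy$ on the two sides of the edge $(o,v)$. The map \eqref{eq:Recursion} sends $[-h,h]^{k-1}$ into $[-h,h]$, and on this cube it takes the value $\pm h$ exactly at $\pm(h,\dots,h)$. So $|y'|,|y''|\le h$, and
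\[
\frac{\nu_{\uy}(x_o\ne x_v)}{\nu_{\uy}(x_o=x_v)}=e^{-2\beta}\,\frac{\cosh(y'-y'')}{\cosh(y'+y'')}\;\ge\;\frac{e^{-2\beta}}{\cosh2h}=\frac{p(\beta)}{1-p(\beta)}\,.
\]
Equality holds if and only if $y'=y''=\pm h$, that is, if and only if $\uy=\pm\uh$. Averaging the resulting bound $\nu_{\uy}(x_o\ne x_v)\ge p(\beta)$ over $v$ completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:Area}}

A number $y>0$ solves $y=(k-1)f(y)$ if and only if $\tanh\beta=R(y)$, where $R(y)=\tanh\big(\frac y{k-1}\big)/\tanh y$. We have $R(0+)=\frac1{k-1}$, $R(\infty)=1$, and
\[
(\log R)'(y)=\frac2{(k-1)\sinh\frac{2y}{k-1}}-\frac2{\sinh2y}>0
\]
by strict convexity of $\sinh$ on $[0,\infty)$. Put $\beta_c=\atanh\frac1{k-1}$. Then $h=0$ for $\beta\le\beta_c$. On $(\beta_c,\infty)$, the function $h=R^{-1}(\tanh\beta)$ is smooth and increases from $0$ to $\infty$. In particular $h$ and $p$ are continuous.

To integrate $p$ we exhibit an antiderivative, which is the Bethe free energy up to a linear term in $\beta$. With $\alpha=1+wz$, $\gamma=w+z$ and $Q=\alpha+z\gamma=1+2wz+z^2$, let
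\[
\Phi(w,z)=\log(\alpha^k+\gamma^k)-\frac k2\log Q\,.
\]
Consider the curve $w=e^{-2\beta}$, $z=e^{-2h(\beta)}$. On it $p=2wz/Q$ by \eqref{eq:pDef}, and $e^{-2f(h)}=\gamma/\alpha$ by \eqref{eq:Leaf}. So the equation $h=(k-1)f(h)$ reads $\gamma^{k-1}=z\alpha^{k-1}$, whence $\alpha^k+\gamma^k=\alpha^{k-1}Q$. At points of the curve we therefore have
\[
\partial_z\Phi=k\,\frac{w\alpha^{k-1}+\gamma^{k-1}}{\alpha^k+\gamma^k}-k\,\frac{w+z}Q=0\,,\qquad
\partial_w\Phi=k\,\frac{z\alpha^{k-1}+\gamma^{k-1}}{\alpha^k+\gamma^k}-\frac{kz}Q=\frac{kz}Q\,.
\]
Along the curve $\Phi$ is thus a continuous function of $\beta$, with derivative $-2kwz/Q=-kp$ for $\beta\ne\beta_c$. The curve runs from $(1,1)$ to $(0,0)$, so
\[
k\int_0^\infty p(\beta)\,\de\beta=\Phi(1,1)-\Phi(0,0)=\log2\,.\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:LLN}}

The marginal of $\nu_+$ on any finite subtree $T$ of $\Tree_k$ is proportional to
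\begin{equation}\label{eq:Subtree}
\exp\Big\{\beta\sum_{(u,v)\in E(T)}x_ux_v+f(h)\sum_{v\in T}(k-\deg_Tv)\,x_v\Big\}\,.
\end{equation}
Indeed, this holds for $T=\Tree_k(r)$ by Lemma \ref{lem:Fields}(a), and by \eqref{eq:Leaf} it remains true when a leaf is removed. Invariance follows. Taking $T=\{o\}$ gives $\rho=\tanh(kf(h))$, which is positive by Lemma \ref{lem:Area}.

By \eqref{eq:Subtree}, the spins along a path form a stationary Markov chain, and a spin that follows $x$ has conditional mean $\tanh(h+\beta x)$. This is an affine function of $x=\pm1$ with slope
\[
b=\tfrac12\big[\tanh(h+\beta)-\tanh(h-\beta)\big]\in(0,1)\,.
\]
Hence $\Cov_{\nu_+}(x_u,x_v)=(1-\rho^2)\,b^{d(u,v)}$, where $d$ is the graph distance. Splitting the pairs $u,v\in L_s$ according to whether $d(u,v)\le m$, we get for every $m$
\begin{equation}\label{eq:Variance}
\ve_s^2\le\Var_{\nu_+}(a_o)\le\frac{|\Tree_k(m)|}{|L_s|}+b^m\,.
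\end{equation}
Let $s\to\infty$ and then $m\to\infty$.\qed

\section{Proof of Theorem \ref{thm:Consequence}}\label{sec:Consequence}

Let $c_i=\nu_+^\ell(g_{i,n})$ if $i$ is $\ell$-good, and $c_i=0$ otherwise. Put $\bar g_i=g_{i,n}-c_i$. Since the $c_i$ are constants, it suffices to show that $\mu_{n,+}\big(|\frac1n\sum_i\bar g_i|\big)\to0$. By \eqref{eq:Average}, this quantity is at most $\E\,\mu_{n,+}\big(|(A_s\bar g)_I|\big)$.

If $i$ is $(s+\ell)$-good, then $|(A_s\bar g)_i|$ is a function of the spins in $\Ball_i(s+\ell)$ with values in $[0,2]$. Replacing $\mu_{n,+}$ by $\nu_+$ changes its mean by at most $2D_i^{s+\ell}(\mu_{n,+},\nu_+)$. Under $\nu_+$, the variable $(A_s\bar g)_i$ is the average of the centered variables $\bar g_u$, $u\in L_s$, each of variance at most one.

Suppose that $d(u,v)>2\ell$, and let $u',v'$ be the vertices on the path from $u$ to $v$ at distance $\ell$ from $u$ and from $v$ respectively. By \eqref{eq:Subtree}, the covariance of $\bar g_u$ and $\bar g_v$ equals that of $\nu_+(\bar g_u\mid x_{u'})$ and $\nu_+(\bar g_v\mid x_{v'})$. These are affine functions of $x_{u'}$ and $x_{v'}$ with slopes in $[-1,1]$, so the covariance is at most $b^{d(u,v)-2\ell}$. Arguing as in \eqref{eq:Variance} and using part II of Theorem \ref{thm:Main}, we find
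\[
\limsup_{n\to\infty}\,\mu_{n,+}\Big(\Big|\frac1n\sum_i\bar g_i\Big|\Big)\le\Big(\frac{|\Tree_k(m+2\ell)|}{|L_s|}+b^m\Big)^{1/2}.
\]
Let $s\to\infty$ and then $m\to\infty$.\qed

\end{document}
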